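\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{claim}[prop]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}

\title[Kuranishi spaces]{Versality, coefficient fields and Kuranishi spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

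\begin{document}

\begin{abstract}
The Kuranishi space of a complex projective manifold is never, up to smooth
factors, a union of four concurrent lines in the plane with transcendental
cross-ratio. This answers a question of Vakil. More generally, an algebraic
singularity type occurs as such a Kuranishi space if and only if it is of
finite type over $\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}

Deformation spaces of projective manifolds can be very singular. In
\cite{Vakil}, Vakil showed that every singularity of finite type over $\ZZ$
occurs, up to smooth factors, already for surfaces with very ample canonical
bundle. He observed that no other singularity can occur in a moduli problem
having a smooth cover by a scheme locally of finite type over $\ZZ$.

Unpolarized projective manifolds have no such cover. Their versal formal
deformations need not be effective, as K3 surfaces show,
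\cite[Claim 3.5]{Starr}, and the general fiber of the Kuranishi family need
not be algebraic. Vakil therefore asked, \cite[\S 1]{Vakil}, whether the
plane curve germ
\begin{equation}\label{eq-pi}
xy(y-x)(y-\pi x)=0
\end{equation}
is, up to smooth factors, the deformation space of a compact complex manifold,
and whether the manifold can be projective.

We settle the projective question in the negative. Effectivity is replaced by
the remark that a flat family over an Artin ring does not depend on a
$\CC$-algebra structure on that ring. In the following statement, the
\emph{type} of a germ is its class modulo smooth factors, see
Definition~\ref{defn-type}.

\begin{prop}\label{prop-main}
Let $X$ be a proper algebraic space over $\CC$, and let $R$ be the hull of its
deformation functor.
\begin{enumerate}
\item[(1)] If the type of $R$ is algebraic, then it is of finite type over
$\ZZ$.
\item[(2)] In all cases, there are a finitely generated subring
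$B\subset\CC$ and series $f_1,\dots,f_r$ in $(t)^2B\ps{t_1,\dots,t_n}$ such
that $R\cong\CC\ps{t}/(f_1,\dots,f_r)$. Moreover, $R$ has the type of a
complex point of the formal scheme
$\Spf\big(B\ps{t}/(f_1,\dots,f_r)\big)\otimes_\ZZ\CC$.
\end{enumerate}
\end{prop}

Thus, among algebraic types, Vakil's list is complete. For isolated
singularities this takes a more concrete form.

\begin{prop}\label{prop-isol}
Let $Z$ be a scheme of finite type over $\CC$ which is smooth away from a
closed point $z$. The following are equivalent.
\begin{enumerate}
\item[(a)] The Kuranishi space of some projective manifold has the type of
$(Z,z)$.
\item[(b)] The hull of some proper algebraic space over $\CC$ has the type of
$(Z,z)$.
\item[(c)] The germ $(Z,z)$ is formally isomorphic to a pointed scheme of
finite type defined over $\Qbar$.
\end{enumerate}
In particular, no projective manifold has a Kuranishi space of type
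\eqref{eq-pi}.
\end{prop}

Section~\ref{sec-var} gives two variants. Whitney's exponential surface, a
standard example of a non-algebraic germ, is excluded as well. And the answer
to Vakil's question stays negative for the sufficiently small deformations,
algebraic or not, of any proper algebraic space. We do not decide whether the
Kuranishi space of a projective manifold is always algebraic, and we do not
treat arbitrary compact complex manifolds.

The use of infinitesimal automorphisms of the ground field to find fields of
definition is classical, see \cite{Buium}. The proof of
Proposition~\ref{prop-main}(2) runs the construction of a hull from
\cite{Sch} over a base, using the description of the largest unobstructed
quotient in \cite[\S 4]{Versal} and \cite[\S 2.7]{Starr}. Conrad and Gabber
used versal formal deformations in a related way to spread out proper rigid
spaces, see \cite[\S 13]{BMS}.

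\section{Hulls and coefficient fields}

\subsection{Germs and types}

A \emph{germ} is a complete Noetherian local $\CC$-algebra with residue field
$\CC$. A pointed scheme or complex space determines a germ by completion.
Letters such as $t,u,v$ often denote finite sets of variables.

\begin{defn}\label{defn-type}
Germs $R$ and $R'$ have the same \emph{type} if there is an isomorphism of
$\CC$-algebras $R\ps{u}\cong R'\ps{v}$ for some $u$ and $v$. A type is
\emph{algebraic} if it contains the germ of a finite type $\CC$-scheme $Y$ at
a closed point. It is \emph{of finite type over $\ZZ$} if one can take
$Y=Y_0\otimes_\ZZ\CC$ with $Y_0$ of finite type over $\ZZ$.
\end{defn}

A smooth morphism of pointed complex spaces preserves the type. So germs which
are equivalent in the sense of \cite{Vakil} have the same type.

Fix a proper algebraic space $X$ over $\CC$. Let $A$ be an Artin local ring
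whose residue field is identified with $\CC$. Write $F(A)$ for the set of
isomorphism classes of flat algebraic spaces over $A$ together with an
identification of the closed fiber with $X$. This definition involves the
quotient map $A\to\CC$, but no map $\CC\to A$.

For a complete Noetherian local ring $\Lambda$ with residue field $\CC$, let
$F_\Lambda$ be the resulting functor on Artin local $\Lambda$-algebras with
residue field $\CC$. Recall that a \emph{hull} of $F_\Lambda$ is a complete
Noetherian local $\Lambda$-algebra $H$ with a smooth morphism
$\Hom_\Lambda(H,-)\to F_\Lambda$ which is bijective on $\CC[\epsilon]$. Any
two hulls are isomorphic as $\Lambda$-algebras, \cite[Proposition 2.9]{Sch}.
The functor $F_\CC$ satisfies Schlessinger's conditions,
\cite[Proposition 3.4]{Starr}. So it has a hull, \cite[Theorem 2.11]{Sch},
which we denote by $R$.

Analytification is an equivalence from proper algebraic spaces over $\CC$ to
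Moishezon spaces, reduced or not, \cite[Theorem 7.3]{ArtinII}. Hence $X$ and
$X^{\mathrm{an}}$ have the same infinitesimal deformations, and $R$ is the
germ of the Kuranishi space of $X^{\mathrm{an}}$.

\subsection{Changing the coefficient field}

Let $\Lambda=\CC\ps{u_1,\dots,u_d}$.

\begin{defn}
A \emph{coefficient map} is a ring homomorphism $\sigma:\CC\to\Lambda$ with
$\sigma(c)\equiv c\pmod{u}$ for every $c$. For a germ $G=\CC\ps{t}/(g_i)$, put
\[
G^\sigma=G\,\widehat{\otimes}_{\CC,\sigma}\,\Lambda
        =\Lambda\ps{t}/(g_i^\sigma),
\]
where $g_i^\sigma$ is obtained by applying $\sigma$ to the coefficients of
$g_i$. We regard $G^\sigma$ as a germ through the standard inclusion
$\CC\subset\Lambda$.
\end{defn}

For an arbitrary germ $G$, the types of $G$ and $G^\sigma$ may differ. For a
hull they do not.

\begin{lem}\label{lem-twist}
For every coefficient map $\sigma$ there is an isomorphism of
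$\Lambda$-algebras $R^\sigma\to R\ps{u}$ reducing to the identity of $R$
modulo $(u)$.
\end{lem}

\begin{proof}
Let $A$ be an Artin local $\Lambda$-algebra with residue field $\CC$. Write
$A_\sigma$ for the ring $A$, made into a $\CC$-algebra through $\sigma$. There
is a natural map
\[
\Hom_\Lambda(R^\sigma,A)=\Hom_\CC(R,A_\sigma)\longrightarrow
F_\CC(A_\sigma)=F(A)=F_\Lambda(A).
\]
This morphism of functors is smooth, because $\Hom_\CC(R,-)\to F_\CC$ is
smooth. On $A=\CC[\epsilon]$ the variables $u_i$ act by zero, so $A_\sigma$ is
$\CC[\epsilon]$ with its usual structure, and the map is bijective. Thus
$R^\sigma$ is a hull of $F_\Lambda$.

The standard inclusion is also a coefficient map, so $R\ps{u}$ is a hull of
$F_\Lambda$ too. By uniqueness there is an isomorphism of $\Lambda$-algebras
$R^\sigma\to R\ps{u}$. Modulo $(u)$ it is a $\CC$-algebra automorphism
$\alpha$ of $R$. Compose with the $\Lambda$-linear extension of $\alpha^{-1}$.
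\end{proof}

\begin{cor}\label{cor-aut}
For every coefficient map $\sigma$ there is a ring automorphism $\theta$ of
$R\ps{u}$ which fixes each $u_i$, is the identity modulo $(u)$, and restricts
to $\sigma$ on $\CC$.
\end{cor}

\begin{proof}
Write $R=\CC\ps{t}/(f_i)$. The continuous endomorphism of $\CC\ps{t,u}$ fixing
the variables and acting by $\sigma$ on $\CC$ is the identity on the
associated graded ring of the ideal $(u)$. So it is an automorphism. It sends
$f_i$ to $f_i^\sigma$, and hence induces a ring isomorphism
$R\ps{u}\to R^\sigma$. Follow it by the isomorphism of Lemma~\ref{lem-twist}.
\end{proof}

The coefficient maps we need are Taylor expansions.

\begin{lem}\label{lem-taylor}
Let $B\subset\CC$ be a finitely generated subring. Let $\Lambda_B$ be the
completion of $B\otimes_\ZZ\CC$ at the kernel of the multiplication map to
$\CC$, viewed as a $\CC$-algebra through the second factor. Then $\Lambda_B$
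is a power series ring over $\CC$, and $b\mapsto b\otimes1$ extends to a
coefficient map $\sigma:\CC\to\Lambda_B$.
\end{lem}

\begin{proof}
The point in question lies over the generic point of $\Spec(B\otimes\QQ)$,
where this scheme is smooth over $\QQ$. This gives the first assertion. For
$b\neq0$ the element $b\otimes 1$ has residue $b$, so it is a unit. Thus the
map extends to the fraction field $K$ of $B$. Choose a transcendence basis
$E$ of $\CC$ over $K$, and send $e\in E$ to $1\otimes e$. Again nonzero
elements go to units, so the map extends to $K(E)$. Finally it extends to the
separable algebraic extension $\CC$ of $K(E)$, compatibly with residues, by
Hensel's lemma.
\end{proof}

\subsection{Spreading out the hull}

By the usual limit arguments, $X=\mc{X}\otimes_B\CC$ for a finitely generated
subring $B\subset\CC$ and a proper, flat algebraic space $\mc{X}$ over $B$.
Let $L$ be the cotangent complex of $\mc{X}$ over $B$. For a $B$-module $M$
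put
\[
T^i(M)=\Ext^i_{\mc{X}}(L,\OO_{\mc{X}}\otimes_BM),\qquad T^i=T^i(B).
\]
The point of the next lemma is that one localization of $B$ serves for all
$M$, and therefore for all orders of deformation.

\begin{lem}\label{lem-generic}
After inverting one nonzero element of $B$, the following holds for
$i\leq2$. The module $T^i$ is finite and free, and $T^i\otimes_BM\to T^i(M)$
is bijective for every $B$-module $M$.
\end{lem}

\begin{proof}
Cover $\mc{X}$ by finitely many affine \'etale charts. On each, represent $L$
by a complex of finite free modules in degrees $\leq0$, and let $E^\bullet$ be
the dual complex. By generic flatness we may assume, for $q\leq2$, that
$H^q(E^\bullet)$ and the cokernel of $E^q\to E^{q+1}$ are $B$-flat. Then
$H^q(E^\bullet\otimes_BM)=H^q(E^\bullet)\otimes_BM$ for $q\leq 2$ and all $M$.
So, with $\mc{K}=\tau_{\leq2}R\mc{H}om(L,\OO_{\mc{X}})$, we have
\[
\mc{K}\otimes^{\mathbf{L}}_BM\cong
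\tau_{\leq2}R\mc{H}om(L,\OO_{\mc{X}}\otimes_BM).
\]
By the projection formula,
$T^i(M)=H^i(R\Gamma(\mc{X},\mc{K})\otimes_B^{\mathbf{L}}M)$ for $i\leq2$. As
$\mc{X}$ is proper, $R\Gamma(\mc{X},\mc{K})$ is bounded with finitely
generated cohomology modules. Localize $B$ so that these are free.
\end{proof}

\begin{lem}\label{lem-spread}
With $B$ as in Lemma~\ref{lem-generic}, there is an ideal
$J\subset(t)^2B\ps{t}$ such that $R\cong\CC\ps{t}/J\CC\ps{t}$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_n$ be a basis of the dual of $T^1$. Put $P=B\ps{t}$ and
$\mf{n}=(t)$. We construct ideals $J_1\supset J_2\supset\cdots$ with
$\mf{n}^{q+1}\subset J_q$, and compatible flat deformations $\mc{X}_q$ of
$\mc{X}$ over $P/J_q$. Take $J_1=\mf{n}^2$, and let $\mc{X}_1$ correspond to
the identity element of $T^1\otimes(T^1)^\vee=T^1(\mf{n}/\mf{n}^2)$.

Suppose $J_q$ and $\mc{X}_q$ are given, and let $M$ be the $B$-module
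$J_q/\mf{n}J_q$. By \cite[III.2.1]{Illusie}, the obstruction to lifting
$\mc{X}_q$ to $P/\mf{n}J_q$ is a class
\[
o\in T^2(M)=\Hom_B((T^2)^\vee,M),
\]
and its formation is functorial in the square-zero extension. Define
$J_{q+1}$ by requiring $J_{q+1}/\mf{n}J_q$ to be the image of $o$. By
Lemma~\ref{lem-generic}, for every ideal $I$ with
$\mf{n}J_q\subset I\subset J_q$,
\begin{equation}\label{eq-min}
\mc{X}_q\text{ lifts to }P/I\quad\Longleftrightarrow\quad J_{q+1}\subset I.
\end{equation}
Let $\mc{X}_{q+1}$ be any lift to $P/J_{q+1}$.

\begin{claim}\label{claim-stab}
For every $q\geq1$, $J_{q+1}+\mf{n}^{q+1}=J_q$.
\end{claim}

This is clear for $q=1$. For $q>1$ put $I=J_{q+1}+\mf{n}^{q+1}\subset J_q$. By
induction, $I$ contains $\mf{n}(J_q+\mf{n}^q)=\mf{n}J_{q-1}$. The restriction
of $\mc{X}_{q+1}$ to $P/I$ lifts $\mc{X}_{q-1}$. So $J_q\subset I$ by
\eqref{eq-min}, which proves the claim.

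Put $J=\bigcap J_q$. Since $P$ is $\mf{n}$-adically complete,
Claim~\ref{claim-stab} gives $J+\mf{n}^{q+1}=J_q$ for all $q$. Hence
\[
\CC\ps{t}/J\CC\ps{t}=\varprojlim_q\,(P/J_q)\otimes_B\CC .
\]
The ring $\CC$ is flat over $B$, and
$T^i\otimes_B\CC=\Ext^i(L_{X/\CC},\OO_X)$ for $i\leq2$. So
$\mc{X}_1\otimes_B\CC$ is the universal first order deformation of $X$. Also
the obstruction class of $\mc{X}_q\otimes_B\CC$ is $o\otimes1$, so
\eqref{eq-min} holds over $\CC$ as well. These two properties are the ones
defining the hull in the proof of \cite[Theorem 2.11]{Sch}. So the inverse
limit is $R$.
\end{proof}

\subsection{Descent to the integers}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
(1) By hypothesis $R\ps{v}\cong G=\CC\ps{x}/(g_1,\dots,g_s)$ for some
variables $v,x$ and some polynomials $g_i$. Let $B\subset\CC$ be the ring
generated by their coefficients, and put
\[
Y_0=\Spec B[x]/(g_1,\dots,g_s).
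\]
This scheme is of finite type over $\ZZ$. The inclusion $B\subset\CC$ and
$x=0$ define a closed point $y$ of $Y_0\otimes_\ZZ\CC$. Let
$\sigma:\CC\to\Lambda_B\cong\CC\ps{u}$ be as in Lemma~\ref{lem-taylor}. The
germ of $Y_0\otimes_\ZZ\CC$ at $y$ is
\[
\Lambda_B\ps{x}/(g_i^\sigma)=G^\sigma\cong R^\sigma\ps{v}\cong R\ps{u,v},
\]
the last isomorphism coming from Lemma~\ref{lem-twist}. So $R$ has the type of
this germ.

(2) Take $B$ and $J$ from Lemma~\ref{lem-spread}, and let $f_1,\dots,f_r$
generate $J$. Let $\sigma$ be as in Lemma~\ref{lem-taylor}. The inclusion
$B\subset\CC$ defines a complex point of $\Spf(B\ps{t}/J)\otimes_\ZZ\CC$. The
germ there is $\Lambda_B\ps{t}/(f_i^\sigma)=R^\sigma$, which is isomorphic to
$R\ps{u}$ by Lemma~\ref{lem-twist}.
\end{proof}

\section{Isolated singularities}

\begin{proof}[Proof of Proposition~\ref{prop-isol}]
A pointed scheme as in (c) is defined over a number field, and so its type is
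of finite type over $\ZZ$. Every such type occurs for a smooth projective
surface, \cite[Theorem 1.1, M2a]{Vakil}. Thus (c) implies (a). Clearly (a)
implies (b).

Assume (b). We may suppose that $Z$ is singular at $z$. Write $G$ for its germ
there. By Proposition~\ref{prop-main}(1), there are a finite type
$\Qbar$-scheme $Y$ and a closed point $y$ of $Y_\CC$ whose germ is
$G\ps{u_1,\dots,u_d}$. By \cite[Corollary 2.6]{Approx}, the pointed schemes
$(Y_\CC,y)$ and $(Z\times\AAA^d,(z,0))$ have a common \'etale neighborhood.
The singular locus of $Z\times\AAA^d$ is $\{z\}\times\AAA^d$, and the germ at
each of its closed points is $G\ps{u}$. Hence there is a nonempty open subset
of $\Sing Y_\CC$ at each closed point of which the germ of $Y_\CC$ is
$G\ps{u}$.

The reduced scheme $\Sing Y_\CC$ is defined over $\Qbar$, so this open subset
contains a $\Qbar$-point $y'$. At $y'$ the scheme $\Sing Y$ is smooth of
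dimension $d$. Choose $h_1,\dots,h_d$ in the maximal ideal of $\OO_{Y,y'}$
restricting to a regular system of parameters on $\Sing Y$. Their zero scheme
$Z'$ near $y'$ is defined over $\Qbar$.

In $G\ps{u}$, the ideal of the reduced singular locus is generated by the
maximal ideal of $G$. So the matrix $(\partial h_i/\partial u_j)$ is
invertible, and $u_i\mapsto h_i$ is a $G$-algebra automorphism of $G\ps{u}$.
Therefore the germ of $Z'_\CC$ at $y'$ is $G\ps{u}/(h)\cong G$. This proves
(c).

Finally, suppose the germ \eqref{eq-pi} satisfied (c). Its projectivized
tangent cone would then be isomorphic to four points of a projective line over
$\Qbar$, with the same cross-ratio. This contradicts the transcendence of
$\pi$.
\end{proof}

\begin{rmk}
For non-isolated singularities, (a) does not imply (c). The surface
$xy(y-x)(y-tx)=0$ is of finite type over $\ZZ$, so its type at $(0,0,\pi)$
occurs by \cite{Vakil}. The tangent cone there has cross-ratio $\pi$. What is
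forbidden is a transcendental cross-ratio that stays constant along the
singular locus.
\end{rmk}

\section{Variants of Vakil's question}\label{sec-var}

\subsection{Whitney's surfaces}

Let $\gamma(t)$ be a power series in one variable with
$\gamma(0)\notin\{0,1,3\}$, and put
\[
W_\gamma=\CC\ps{x,y,t}\big/
\big(xy(y-x)(y-(3+t)x)(y-\gamma(t)x)\big).
\]
Whitney showed that this germ is not algebraic when $\gamma$ is a
transcendental function, \cite{Whitney}. Such germs are restricted by the
second part of Proposition~\ref{prop-main}.

\begin{prop}\label{prop-Whitney}
If the hull of a proper algebraic space over $\CC$ has the type of
$W_\gamma$, then the coefficients of $\gamma$ lie in a finitely generated
subring of $\CC$. In particular, this type does not occur for $\gamma=4e^t$.
\end{prop}

\begin{proof}
Let $\mc{G}_m\subset\CC\ps{z_1,\dots,z_m}$ be the union of the rings
$B\ps{z}$ over all finitely generated subrings $B\subset\CC$. These rings
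contain the polynomials, they are stable under permutation of the variables,
and $\mc{G}_{m+1}\cap\CC\ps{z_1,\dots,z_m}=\mc{G}_m$. They are closed under
inversion of series with nonzero constant term and under Weierstrass division,
since each operation requires inverting only one coefficient. So they form a
Weierstrass system in the sense of Denef and Lipshitz. By
\cite[Theorem 1.1]{DL}, every solution in $\CC\ps{z}$ of a finite system of
polynomial equations over $\mc{G}_m$ can be approximated to any order by a
solution in $\mc{G}_m$.

Suppose $R\ps{u}\cong W_\gamma\ps{v}$. By Proposition~\ref{prop-main}(2),
$R\ps{u}=\CC\ps{z}/(f_1,\dots,f_r)$ with $f_i\in\mc{G}_m\cap(z)^2$. Both
presentations have the minimal number of variables, so the isomorphism lifts to
the power series rings. Thus $x,y,t,v$ become coordinates on $\CC\ps{z}$. The
ideal $(f_1,\dots,f_r)$ is principal, so it is generated by one of the $f_i$,
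say $f$. Then
\begin{equation}\label{eq-factor}
f=e\cdot xy(y-x)(y-(3+t)x)(y-gx),
\end{equation}
where $e$ is a unit and $g=\gamma(t)$. Regard \eqref{eq-factor} as a
polynomial equation in the unknowns $e,x,y,t,g$. It has a solution
$e',x',y',t',g'$ in $\mc{G}_m$ congruent to the given one modulo $(z)^2$.

Call the five non-unit factors $\ell_1,\dots,\ell_5$ in the first solution,
and $\ell'_1,\dots,\ell'_5$ in the second. The $\ell_i$ have nonzero, pairwise
non-proportional linear parts, and $\ell'_i$ has the same linear part as
$\ell_i$. By unique factorization, $\ell'_i=a_i\ell_i$ for units $a_i$. In
particular $(x,y)=(x',y')$; call this ideal $\mf{p}$. The module
$\mf{p}/\mf{p}^2$ is free over $\CC\ps{z}/\mf{p}$ with basis $x,y$. Comparing
coefficients in it, the relation for $i=3$ gives $a_1\equiv a_2$ modulo
$\mf{p}$. Those for $i=4,5$ then give $t'\equiv t$ and $g'\equiv g$. Hence
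\[
g'\equiv\gamma(t')\pmod{(x',y')}.
\]

Complete $x',y',t'$ to a system of coordinates by linear forms $v'$. The
inverse change of coordinates has entries in $\mc{G}_m$, because computing it
requires inverting only the Jacobian determinant at the origin. So $g'$,
written as a series in $x',y',t',v'$, has coefficients in a finitely generated
ring. Setting $x'=y'=0$ gives the same for $\gamma$.

The coefficients of $4e^t$ generate $\QQ$. A finitely generated subring of
$\CC$ has a finite residue field at each maximal ideal, so it does not contain
$\QQ$.
\end{proof}

\subsection{Nearby fibers}

For $\lambda\neq0,1$, let $Q_\lambda$ be the curve $xy(y-x)(y-\lambda x)=0$,
pointed at the origin. The fibers in the next statement need not be algebraic.

\begin{prop}\label{prop-nearby}
Let $X$ be a proper algebraic space over $\CC$, and let $(D,0)$ be the base of
the Kuranishi family of $X^{\mathrm{an}}$. After shrinking $D$, no fiber of
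this family has a Kuranishi space of the type of $Q_\lambda$ for any
transcendental $\lambda$.
\end{prop}

\begin{proof}
We first define an invariant. Let $(O,\mf{m},\kappa)$ be a Noetherian local
$\QQ$-algebra. Suppose that $\dim\mf{m}/\mf{m}^2=2$, and that the kernel of
$\Sym^4(\mf{m}/\mf{m}^2)\to\mf{m}^4/\mf{m}^5$ is spanned by one binary quartic
with distinct roots. Let $j(O)\in\kappa$ be the $j$-invariant of that quartic.
It is fixed by every ring automorphism of $O$. It is unchanged by a flat local
extension $O\to O'$ for which $\mf{m}O'$ is the maximal ideal. For $Q_\lambda$
it equals
\[
j(\lambda)=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}.
\]

Shrink $D$ so that the family is versal at every point, \cite{Bingener}. Then
$(D,z)$ has the type of the Kuranishi space of the fiber over $z$. Also remove
the irreducible components of $\Sing D$ that miss $0$. Suppose now that
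$(D,z)$ has the type of $Q_\lambda$. We prove that $\lambda$ is algebraic.

\medskip\noindent
\textbf{Passage to the origin.}
By \cite[Corollary 1.6]{Analytic}, the formal isomorphism between germs of
$D\times\CC^a$ and $Q_\lambda\times\CC^b$ can be replaced by an analytic one.
So $\Sing D$ is smooth at $z$, and $z$ lies on a unique irreducible component
$S$ of it. Let $\mc{I}\subset\OO_D$ be the ideal of the reduced subspace $S$.
Let $S^\circ\subset S$ be the locus where $S$ is smooth and both
$\mc{I}/\mc{I}^2$ and $\mc{I}^4/\mc{I}^5$ are locally free. It is the
complement of a nowhere dense analytic subset, so it is connected, and it
contains $z$.

Near $z$ these two sheaves have ranks $2$ and $4$. Thus on $S^\circ$ the
kernel of $\Sym^4(\mc{I}/\mc{I}^2)\to\mc{I}^4/\mc{I}^5$ is a line bundle of
binary quartics. Near $z$ these quartics have distinct roots and invariant
$j(\lambda)$. By the identity theorem, the same holds on a dense open subset
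of $S$. Let $\mf{q}\subset\OO_{D,0}$ be the prime ideal of a branch of $S$ at
$0$. It follows that the invariant of $(\OO_{D,0})_{\mf{q}}$ is defined and
equals the constant $j(\lambda)$.

\medskip\noindent
\textbf{Moving the constant.}
Let $u$ be a single variable. The homomorphisms $\OO_{D,0}\to R\to R\ps{u}$
are regular, since the rings are excellent. Let $\mf{p}$ be a minimal prime of
$\mf{q}R$. Then $\mf{p}$ is the generic point of a component of the singular
locus of $\Spec R$. The generic points of the singular locus of
$\Spec R\ps{u}$ are the primes $\mf{p}'R\ps{u}$, where $\mf{p}'$ runs through
those of $\Spec R$. Put $\mf{P}=\mf{p}R\ps{u}$. The local ring of $R\ps{u}$ at
$\mf{P}$ again has invariant $j(\lambda)$.

Suppose $\lambda$ is transcendental. Lemma~\ref{lem-taylor}, applied to
$\ZZ[\lambda]$, gives a coefficient map $\sigma:\CC\to\CC\ps{u}$ with
$\sigma(\lambda)=\lambda+u$. Let $\theta$ be the automorphism of
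Corollary~\ref{cor-aut}. It preserves the singular locus, so
$\theta(\mf{P})=\mf{p}'R\ps{u}$ for some $\mf{p}'$. Reducing modulo $u$ gives
$\mf{p}'=\mf{p}$. Hence $\theta$ acts on the local ring at $\mf{P}$ and fixes
its invariant. This means that
\[
j(\lambda+u)=j(\lambda)\quad\text{in }(R/\mf{p})\ps{u},
\]
which is false because $j$ is a nonconstant rational function.
\end{proof}

\end{document}
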